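\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem*{example*}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\tM}{\widetilde{\mathbf M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
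\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rT}{\mathrm T}
\newcommand{\st}{\mathrm{st}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\sur}{\mathrm{sur}}
\newcommand{\dsl}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\title[Weyl group actions on DKS type varieties]{Weyl group actions on DKS type varieties of arbitrary quivers and their quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Wang constructed a Weyl group action on the DKS type variety of an ADE quiver under the assumption $\bw=\bC\bv$. We treat arbitrary quivers and dimension vectors, determine exactly which reflection isomorphisms lift to the DKS type varieties, and quantize the resulting action. On the stable loci the whole Weyl group lifts, by isomorphisms in codimension one, and these quantize too. In type A we recover the Gelfand-Graev action on differential operators and obtain quantized Braverman-Kazhdan intertwiners for all parabolic subgroups of $\SL_N$.
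\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds.}
Let $U$ be a maximal unipotent subgroup of a simply connected semisimple group $G$. Gelfand and Graev found that the Weyl group acts on the ring of differential operators on $G/U$ by partial Fourier transforms, see \cite{BBP}. The quasi-classical limit is an action on the affinization of $\rT^*(G/U)$, \cite{GR,GK}. For $G=\SL_N$, Dancer, Kirwan and Swann \cite{DKS} identified this affinization with a Hamiltonian reduction attached to a quiver, the gauge group being a product of \emph{special} linear groups.

Wang \cite{Wa} called such reductions \emph{DKS type varieties} and denoted them by $\cM(\bv,\bw)$. His main theorem says that the Weyl group $\W$ acts on $\cM(\bv,\bw)$ if the quiver is of ADE type and $\bw=\bC\bv$, where $\bC$ is the Cartan matrix. The action lifts the reflection isomorphisms of Nakajima, Lusztig and Maffei \cite{Na,Lu,Ma} between quiver varieties. Those isomorphisms exist for all $\bv$, and $\sigma\in\W$ changes $\bv$ to a vector $\sigma*\bv$. Wang suggested that his theorem might extend in the same way.

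The strongest result in this direction that we know is due to Grantcharov and Slipper \cite{GS}. They consider the quivers of type A which describe partial flags. They show by an example that $\cM(\bv,\bw)$ and $\cM(\sigma*\bv,\bw)$ need not be isomorphic. They then construct isomorphisms, satisfying the Coxeter relations, between the affinizations of the open subsets $\rT^*(\SL_N/[P,P])$. These are quasi-classical versions of the intertwiners of Braverman and Kazhdan \cite{BK}. Their quantization is stated in \cite{GS} as an expectation. For maximal parabolic subgroups it was constructed by Hsu \cite{Hs}.

\subsection{Main results.}
Let $Q$ be any finite quiver with vertex set $I$. Loops and multiple edges are allowed, and $\W$ is generated by the reflections $s_k$ at the vertices without loops. The scheme $\cM(\bv,\bw)$ has a moment map $\lambda$ to $\C^I$. It also has a quantum analogue $\cA(\bv,\bw)$, a filtered algebra with a surjection $\C[\cM(\bv,\bw)]\to\gr\cA(\bv,\bw)$. Put
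\[
\nu=\bw-\bC\bv,\qquad J=\{k\in I\mid k\text{ has no loop and }\nu_k=0\},
\]
and let $\W_J\subseteq\W$ be generated by the $s_k$ with $k\in J$. We call $\bv$ \emph{admissible} if the generic fiber of $\lambda$ is non-empty. Otherwise there is no reflection isomorphism to lift.

\begin{theorem}[$=$Theorems \ref{thm:action} and \ref{thm:sharp}]\label{thm:A}
Let $Q,\bv,\bw$ be arbitrary.
\begin{enumerate}
\item The group $\W_J$ acts on the scheme $\cM(\bv,\bw)$ by graded Poisson automorphisms covering its action on $\C^I$. It also acts on $\cA(\bv,\bw)$ by filtered automorphisms, and $\C[\cM(\bv,\bw)]\to\gr\cA(\bv,\bw)$ is equivariant.
\item Let $\bv$ be admissible and $\sigma\in\W$. An isomorphism $\cM(\bv,\bw)\to\cM(\sigma*\bv,\bw)$ covering $\sigma:\C^I\to\C^I$ exists if and only if $\sigma\in\W_J$.
\end{enumerate}
\end{theorem}

Wang's theorem is the classical half of (1) for $Q$ of ADE type and $\nu=0$. Part (1) needs no flatness, reducedness or irreducibility. Part (2) shows that the group cannot be enlarged. Even an element fixing $\bv$ may fail to act, see the example in \S\ref{sub:obstruction}.

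The obstruction disappears on the open subset $\cM^{\st}\subseteq\cM$ of stable points. This smooth symplectic variety carries a sheaf of quantizations, whose sections define an algebra $\cA^{\st}$.

\begin{theorem}[$=$Theorem \ref{thm:stable}]\label{thm:B}
Let $Q$ be arbitrary and $\bv$ admissible. For every $\sigma\in\W$, the reflection isomorphism lifts to a symplectic birational map
\[
\Phi_\sigma:\cM^{\st}(\bv,\bw)\dashrightarrow\cM^{\st}(\sigma*\bv,\bw)
\]
which is an isomorphism in codimension one. It quantizes to an algebra isomorphism $\hat\Phi_\sigma:\cA^{\st}(\bv,\bw)\to\cA^{\st}(\sigma*\bv,\bw)$. Moreover, $\Phi_\sigma\Phi_{\sigma'}=\Phi_{\sigma\sigma'}$ and $\hat\Phi_\sigma\hat\Phi_{\sigma'}=\hat\Phi_{\sigma\sigma'}$.
\end{theorem}

For the quivers of \cite{GS}, this gives the expected quantization.

\begin{theorem}[$=$Theorem \ref{thm:flags}]\label{thm:C}
Let $P\subsetneq\SL_N$ be a standard parabolic subgroup, and let $\sigma P$ be obtained by permuting its blocks by $\sigma$. There are $\SL_N$-equivariant isomorphisms between the rings of differential operators on $\SL_N/[P,P]$ and on $\SL_N/[\sigma P,\sigma P]$, compatible with the composition of permutations. For the Borel subgroup they give the Gelfand-Graev action, up to conjugation by an element of the torus.
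\end{theorem}

We also show that, for every ADE quiver and every admissible $\bv$, the affinization of $\cM^{\st}(\bv,\bw)$ has terminal symplectic singularities (Corollary \ref{cor:ade}). For $\rT^*(\SL_N/[P,P])$ this is known by the work of Jia \cite{Ji}, Gannon \cite{Ga}, Fu and Liu \cite{FL}, and Grantcharov and Gannon \cite[Appendix]{Gr}. As in \cite{Ji,Ga}, we bound the codimension of the singular locus. A related general conjecture of Bellamy, Craw and Schedler is recorded in \cite{BG}. We do not settle the corresponding question for arbitrary quivers.

Our method is to work at one vertex first. There a reflection is the cotangent lift of a castling transform \cite{SK}, and we carry it to any quiver by reduction in stages. For general linear gauge groups, Bezrukavnikov and Losev \cite{BL} quantized the reflection isomorphisms in this way. With special linear groups the additional difficulty is the braid relation, which was checked classically in \cite{Wa,GS} by computing torsions of complexes. We prove it by two rigidity arguments. Classically, its defect is an element of a torus which two adjacent reflections both invert, and this forces it to be trivial. The quantum defect would then produce a Hamiltonian of negative degree.

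\subsection{An outline of the paper.}
Section \ref{sec:quiver} collects the facts on quivers that we use. Section \ref{sec:action} constructs the action of $\W_J$ and its quantization. Section \ref{sec:change} treats the other elements of $\W$ and proves Theorem \ref{thm:A}(2) and Theorem \ref{thm:B}. Section \ref{sec:flags} proves Theorem \ref{thm:C}.

\section{Quiver varieties}\label{sec:quiver}

\subsection{}
This section fixes notation and states two known theorems, one on the fibers of the moment map and one on reflection functors. The ground field is $\C$.

\subsection{Notations.}
Let $Q=(I,E)$ and $n=\#I$. The double $\mathrm DQ$ has an opposite edge $\bar h$ for each $h\in E$, and we put $\epsilon(h)=1$, $\epsilon(\bar h)=-1$. Let $\bA_{kl}$ be the number of edges of $\mathrm DQ$ from $l$ to $k$, and $\bC=2\mathbf I-\bA$. On $\Z^I$, with basis $\alpha_k$, we use the form $(\beta,\gamma)=\beta\cdot\bC\gamma$.

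Let $I^{\re}$ be the set of vertices without loops. The group $\W$ has generators $s_k$, $k\in I^{\re}$, and relations
\begin{equation}\label{eq:cox}
s_k^2=1,\qquad (s_ks_l)^2=1\ \text{ if }\bA_{kl}=0,\qquad (s_ks_l)^3=1\ \text{ if }\bA_{kl}=1 .
\end{equation}
It acts on $\Z^I$ by $s_k\beta=\beta-(\beta,\alpha_k)\alpha_k$. Hence it acts on the torus $H=\Z^I\otimes\C^*$ and, dually, on $\C^I$:
\begin{equation}\label{eq:actions}
(s_kt)_k=t_k^{-1}\prod_{l\ne k}t_l^{\bA_{kl}},\qquad (s_kt)_l=t_l\ \ (l\neq k),\qquad (s_k\lambda)_l=\lambda_l-\bC_{kl}\lambda_k .
\end{equation}
The vectors $\sigma\alpha_k$ with $\sigma\in\W$, $k\in I^{\re}$ are the \emph{real roots}. Each is positive or negative.

We fix $\bw$ and often omit it from the notation. For a dimension vector $\bv$, put $\nu=\nu(\bv)=\bw-\bC\bv$ and $s_k*\bv=\bv+\nu_k\alpha_k$. This defines an action of $\W$ with $\nu(\sigma*\bv)=\sigma\nu(\bv)$.

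\begin{lemma}\label{lm:inv}
If $\nu\cdot\beta=0$ for every positive real root $\beta$ with $\sigma\beta<0$, then $\sigma\in\W_J$.
\end{lemma}
\begin{proof}
Let $\sigma=s_{k_m}\cdots s_{k_1}$ be a reduced expression. The root $s_{k_1}\cdots s_{k_{t-1}}\alpha_{k_t}$ is positive, and $\sigma$ makes it negative. If $k_1,\dots,k_{t-1}\in J$, its pairing with $\nu$ is $\nu_{k_t}$. So $k_t\in J$ for all $t$ by induction.
\end{proof}

Let $V_k=\C^{v_k}$, $W_k=\C^{w_k}$, $G_\bv=\prod_k\GL(V_k)$ and
\[
R=\bigoplus_{h\in E}\Hom(V_{\mathrm t(h)},V_{\mathrm h(h)})\oplus\bigoplus_{k\in I}\Hom(W_k,V_k),\qquad \bM=\rT^*R .
\]
A point of $\bM$ is written $x=(B,i,j)$. The moment map has components
\[
\mu_k(x)=\sum_{h\in\mathrm DQ,\ \mathrm h(h)=k}\epsilon(h)B_hB_{\bar h}+i_kj_k .
\]
We identify $\lambda\in\C^I$ with a tuple of scalar matrices.

Following \cite{CB}, let $Q^\bw$ be $Q$ with a new vertex $\infty$ joined to each $k$ by $w_k$ edges. Then $x$ is a representation of the double of $Q^\bw$ of dimension $\hat\bv=(\bv,1)$. We call $x$ \emph{simple}, or a \emph{brick}, if this representation is simple, or has only scalar endomorphisms. For the form of $Q^\bw$ we have $(\hat\bv,\gamma)=-\nu\cdot\gamma$ for $\gamma\in\Z^I$, and $\sigma\hat\bv=\widehat{\sigma*\bv}$. Put $p(\beta)=1-\frac12(\beta,\beta)$ and $\hat\lambda=(\lambda,-\lambda\cdot\bv)$.

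A point $x$ is \emph{stable} if $\ker j$ contains no non-zero $B$-invariant graded subspace. It is \emph{costable} if no proper $B$-invariant graded subspace contains $\im i$. Simple points have both properties. Each property is semistability for a character of $G_\bv$, \cite{Ki}, and implies that the stabilizer is trivial. At a point with trivial stabilizer, $\mu$ is a submersion.

\subsection{The fibers of the moment map.}
Taking traces shows that the dimension vector of any subquotient of $x\in\mu^{-1}(\lambda)$ is orthogonal to $\hat\lambda$. We call $\lambda$ \emph{generic} if $\lambda\cdot\gamma\neq0$ whenever $0<\gamma\le\bv$. For such $\lambda$ all points of $\mu^{-1}(\lambda)$ are simple.

\begin{theorem}[{\cite[Theorem 1.2]{CB}}]\label{thm:cb}
The fiber $\mu^{-1}(\lambda)$ contains a simple point if and only if $\hat\bv$ is a root of $Q^\bw$ and $p(\hat\bv)>\sum_tp(\beta_t)$ for every decomposition of $\hat\bv$ into two or more positive roots $\beta_t$ orthogonal to $\hat\lambda$. In that case $\mu^{-1}(\lambda)$ is a reduced and irreducible complete intersection of dimension $\dim\bM-\dim G_\bv$, and its general point is simple.
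\end{theorem}

Thus $\bv$ is admissible if and only if $\hat\bv$ is a root. In that case every $\sigma*\bv$ is non-negative and admissible. We shall use the theorem through the condition
\begin{equation}\tag{$\Sigma_\lambda$}
\nu\cdot\gamma+(\gamma,\gamma)\ge2\quad\text{for all $\gamma\in\Z^I$ with $0<\gamma\le\bv$ and $\lambda\cdot\gamma=0$.}
\end{equation}
Note that $(\Sigma_0)$ implies $(\Sigma_\lambda)$ for all $\lambda$.

\begin{lemma}\label{lm:sigma}
\begin{enumerate}
\item Assume $(\Sigma_\lambda)$. If $\hat\bv$ is a sum of $r\ge2$ non-zero non-negative vectors $\beta_t$ orthogonal to $\hat\lambda$, then $p(\hat\bv)\ge1+\sum_tp(\beta_t)$. So the conclusions of Theorem \ref{thm:cb} hold if $\bv$ is also admissible.
\item $(\Sigma_0)$ implies that $\bv$ is admissible.
\item $(\Sigma_0)$ holds if the support of $\bv$ is a disjoint union of ADE diagrams and $\nu_k\ge0$ on it.
\end{enumerate}
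\end{lemma}
\begin{proof}
(1) One of $\beta_t$ and $\hat\bv-\beta_t$ is a vector $\gamma\in\Z^I$, and $(\beta_t,\hat\bv-\beta_t)=-\nu\cdot\gamma-(\gamma,\gamma)\le-2$. Therefore
\[
p(\hat\bv)-\sum_tp(\beta_t)=1-r-\tfrac12\sum_t(\beta_t,\hat\bv-\beta_t)\ge1 .
\]
(2) If $\bv=0$, then $\hat\bv$ is a simple root. Let $\bv\neq0$. Taking $\gamma=\alpha_k$ gives $(\hat\bv,\alpha_k)\le0$ on the support of $\bv$, and this is automatic elsewhere in $I$. Taking for $\gamma$ the restriction of $\bv$ to a connected component of its support gives $\bw\cdot\gamma\ge2$. So $\hat\bv$ has connected support and $(\hat\bv,\alpha_\infty)=2-\bw\cdot\bv\le0$. It lies in the fundamental region and is a root.

(3) Here $(\gamma,\gamma)\ge2$ and $\nu\cdot\gamma\ge0$.
\end{proof}

\subsection{Reflection functors.}\label{sub:refl}
For $k\in I^{\re}$, let $T_k=W_k\oplus\bigoplus_{\mathrm h(h)=k}V_{\mathrm t(h)}$, the sum being over $\mathrm DQ$. Its dimension is $2v_k+\nu_k$. The components of $x$ at $k$ form two maps
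\[
a=(j_k,B_{\bar h}):V_k\to T_k,\qquad b=(i_k,\epsilon(h)B_h):T_k\to V_k,\qquad ba=\mu_k(x).
\]
Let $x\in\mu^{-1}(\lambda)$ with $\lambda_k\neq0$, and put $\bv'=s_k*\bv$. The \emph{reflection} of $x$ is the point $x'$ of dimension $\bv'$ which agrees with $x$ away from $k$ and satisfies
\begin{equation}\label{eq:refl}
0\to V_k\xrightarrow{\ a\ }T_k\xrightarrow{\ b'\ }V_k'\to0\ \text{ is exact},\qquad a'b'=ab-\lambda_k .
\end{equation}
It is unique up to $\GL(V_k')$ and lies in $\mu^{-1}(s_k\lambda)$. Up to isomorphism, reflecting twice returns $x$, and reflections at non-adjacent vertices commute.

\begin{theorem}[\cite{Lu,Ma}]\label{thm:lm}
Let $k,l\in I^{\re}$, $\bA_{kl}=1$ and $\lambda_k\lambda_l(\lambda_k+\lambda_l)\neq0$. Six reflections, alternately at $k$ and $l$, send $x\in\mu^{-1}(\lambda)$ to a point of its own $\GL(V_k)\times\GL(V_l)$-orbit.
\end{theorem}

This is the braid relation for the quiver $\mathrm A_2$, the other vertices being absorbed in the framing. So each $\sigma\in\W$ gives a \emph{reflection isomorphism} from the quiver variety $\mu^{-1}(\lambda)/G_\bv$ to $\mu^{-1}(\sigma\lambda)/G_{\sigma*\bv}$, for very general $\lambda$.

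\section{DKS type varieties and their Weyl group action}\label{sec:action}

\subsection{}
We define $\cM$ and $\cA$ and study them under the condition $(\Sigma_0)$. This special case is enough to construct the action of $\W_J$ in general, since the generators and relations involve at most two vertices at a time.

\subsection{DKS type varieties and their quantization.}
It is convenient to let the volume forms vary. We regard $z\in H$ as the tuple of forms $z_k\,e_1^*\wedge\dots\wedge e_{v_k}^*$ on the spaces $V_k$, so that $g\in G_\bv$ sends $z_k$ to $\det(g_k)^{-1}z_k$. Let $\tM=\bM\times\rT^*H$. We write its points as $(x,z,\lambda)$, choosing the sign of $\lambda$ so that the moment map of $G_\bv$ is $\mu(x)-\lambda$. Let $\Lambda$ be the zero scheme of this map.

\begin{definition}
The \emph{DKS type variety} is the affine Poisson scheme $\cM(\bv,\bw)=\Lambda\dsl G_\bv$.
\end{definition}

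If all $v_k>0$, then $G_\bv$ acts transitively on $H$ with stabilizer $\prod\SL(V_k)$, and this is the definition of \cite{Wa}. Each vertex with $v_k=0$ contributes an extra factor $\rT^*\C^*$. This convention lets reflections pass through zero entries.

The torus $H$ acts on $\cM$ by translating $z$, with moment map $\lambda$ up to sign. We grade $\C[\cM]$ by $\deg x=1$, $\deg z=0$, $\deg\lambda=2$. The bracket has degree $-2$.

A semi-invariant on $\bM$ times a suitable monomial in $z$ is $G_\bv$-invariant. Hence the stable locus $\Lambda^{\st}$ is the preimage of an open subset $\cM^{\st}\subseteq\cM$, and similarly for the costable locus. The variety $\cM^{\st}=\Lambda^{\st}/G_\bv$ is smooth and symplectic, and $\lambda:\cM^{\st}\to\C^I$ is a smooth morphism. The torus $H$ acts freely on it, and the quotient is the family of Nakajima quiver varieties. If $\bv$ is admissible, the generic fibers of $\lambda$ are irreducible, so $\cM^{\st}$ is irreducible.

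Let $D$ be the tensor product of the Weyl algebra of $\bM$ and the ring of differential operators on $H$. We filter it by the degrees above, so that $\gr D=\C[\tM]$. Symmetric ordering lifts $\mu-\lambda$ to a quantum comoment map $\mathfrak g_\bv\to D$. Define
\[
\cA(\bv,\bw)=(D/D\mathfrak g_\bv)^{G_\bv},
\]
with the induced filtration $F$. The natural surjection $\C[\cM]\to\gr\cA$ is an isomorphism when the entries of $\mu-\lambda$ form a regular sequence.

There is an anti-automorphism $\tau$ of $D$ which multiplies the linear functions on $\bM$ by $\sqrt{-1}$, fixes $z$ and negates $\lambda$. It acts by $-1$ on the image of $\mathfrak g_\bv$. Since $(D\mathfrak g_\bv)^{G_\bv}=(\mathfrak g_\bv D)^{G_\bv}$, it descends to $\cA$. It acts on $\gr_m\cA$ by $(\sqrt{-1})^m$.

\subsection{Properties of $\cM$ under $(\Sigma_0)$.}

\begin{proposition}\label{prop:normal}
Assume $(\Sigma_0)$.
\begin{enumerate}
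\item $\cM$ is a normal irreducible variety and $\gr\cA=\C[\cM]$.
\item Every regular function on the stable locus, or on the costable locus, extends to $\cM$.
\item $\cM$ has terminal symplectic singularities.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lm:sigma}, every fiber $\mu^{-1}(\lambda)\times H$ of $\Lambda\to\C^I$ is irreducible of the expected dimension. So $\Lambda$ is a complete intersection, each of its components dominates $\C^I$, and it is irreducible. The non-simple locus lies over finitely many hyperplanes and is nowhere dense in each fiber. Hence it has codimension at least two. As $\Lambda$ is smooth at simple points, it is normal by Serre's criterion, and functions extend across the non-simple locus. Taking invariants gives (1) and (2). We also get $\dim\cM=2n+2p(\hat\bv)$.

For (3), let $(x,z,\lambda)$ have a closed orbit. Its stabilizer is reductive by Matsushima's theorem. The elements of $1+\operatorname{rad}\End(x)$ have determinant one at each vertex, so they form a connected unipotent normal subgroup of the stabilizer. Hence $\End(x)$ is semisimple, and $x$ is a direct sum of bricks $x_1,\dots,x_r$. Let $\beta_t$ be their dimension vectors, with $\infty$ in the support of $\beta_1$.

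If $r=1$, the stabilizer is trivial, and $\cM$ is smooth and symplectic at the image point by Luna's slice theorem. Let $r\ge2$, and let $s\ge1$ be the rank of the span of $\beta_2,\dots,\beta_r$. We count parameters.
\begin{itemize}
\item The vector $\lambda$ is orthogonal to $\beta_2,\dots,\beta_r$, which leaves $n-s$ parameters.
\item For given $\lambda$, the isomorphism class of $x_t$ depends on $2p(\beta_t)$ parameters, because the moment map is a submersion at a brick.
\item The scalar automorphisms of $x_2,\dots,x_r$ move $z$ in an orbit of dimension $s$, which leaves $n-s$ parameters.
\end{itemize}
By Lemma \ref{lm:sigma}(1), the total is at most $2(n-s)+2p(\hat\bv)-2\le\dim\cM-4$. So $\cM$ is smooth and symplectic outside codimension four. On a normal variety whose singular locus has codimension at least four, $2$-forms on the smooth locus extend to any resolution, \cite{Fl}. Thus $\cM$ has symplectic singularities, and the same codimension bound makes them terminal, \cite{Nm}.
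\end{proof}

The next lemma will give the quantum Coxeter relations. The use of $\tau$ is modelled on the even quantizations of \cite{Lo}.

\begin{lemma}\label{lm:rigid}
Assume $(\Sigma_0)$. A filtered automorphism $\varphi$ of $\cA$ which commutes with $\tau$ and induces the identity on $\gr\cA$ is the identity.
\end{lemma}
\begin{proof}
Suppose not, and let $d\ge1$ be maximal such that $(\varphi-1)F_m\subseteq F_{m-d}$ for all $m$. Then $\varphi-1$ induces a non-zero Poisson derivation $\xi$ of $\C[\cM]$ of degree $-d$. Commutation with $\tau$ gives $(\sqrt{-1})^d=1$, so $d\ge4$.

Let $\omega$ be the symplectic form on $\cM^{\st}$ and $e$ the Euler vector field of the grading. The form $\eta=\iota_\xi\omega$ is closed and has weight $2-d$. By Cartan's formula, $(2-d)\eta=\mathrm d(\iota_e\eta)$. The function $\iota_e\eta$ lies in $\C[\cM^{\st}]=\C[\cM]$ and has degree $2-d<0$, so it vanishes. Hence $\eta=0$ and $\xi=0$, a contradiction.
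\end{proof}

\subsection{Castling.}\label{sub:castling}
Fix $k\in I^{\re}$ and assume that $\bv'=s_k*\bv$ is non-negative. Let $R^k$ be the sum of the summands of $R$ not involving $V_k$, and $G^k=\prod_{l\neq k}\GL(V_l)$. The space $\tM$ is the cotangent bundle of $\Hom(V_k,T_k)\times R^k\times H$, and also that of $\Hom(T_k,V_k)\times R^k\times H$. Put
\begin{align*}
Y^{\inj}(\bv)&=(\{a\text{ injective}\}\times R^k\times H)/\GL(V_k),\\
Y^{\sur}(\bv)&=(\{b\text{ surjective}\}\times R^k\times H)/\GL(V_k).
\end{align*}
Their cotangent bundles are the reductions by $\GL(V_k)$ of the open subsets of $\tM$ where $a$ is injective, respectively $b$ is surjective.

Order the summands of $T_k$ once and for all, so that $T_k$ has an ordered basis. For a subset $X$ of this basis with $v_k$ elements, let $a_X$ and $b_X$ be the corresponding square submatrices. Let $\varepsilon(X)$ be the sign of the permutation $(X,X^c)$. Put
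\[
p_X=z_k^{-1}\det a_X,\qquad q_X=z_k\det b_X,\qquad Z=\prod_{l\neq k}z_l^{\bA_{kl}} .
\]
The $p_X$ are Pl\"ucker coordinates on $Y^{\inj}$, and the $q_X$ are Pl\"ucker coordinates on $Y^{\sur}$. The \emph{castling isomorphism} $c:Y^{\inj}(\bv)\to Y^{\sur}(\bv')$ is the identity on $R^k$ and on $z_l$ for $l\neq k$, and is given by
\begin{equation}\label{eq:castling}
q'_{X^c}=\varepsilon(X)\,Z\,p_X .
\end{equation}
In other words, $\ker b'=\im a$, and the sequence in \eqref{eq:refl} has torsion one for the given volume forms. The map $c$ commutes with $G^k$ and with $\SL(T_k)$, and $c\circ t=s_k(t)\circ c$ for $t\in H$. Let
\[
\rho_k:\rT^*Y^{\inj}(\bv)\xrightarrow{\ \sim\ }\rT^*Y^{\sur}(\bv')
\]
be its cotangent lift.

The map $\rho_k$ intertwines the moment maps of all these groups. For $H$ this says $\lambda'=s_k\lambda$. For $\SL(T_k)$ it says that $ab$ and $a'b'$ have the same trace-free part $(ab)_0$. Comparing traces gives $a'b'=ab-\lambda_k$. So $\rho_k$ satisfies \eqref{eq:refl}, and for $\nu_k=0$ it is the correspondence used in \cite{Wa}. When $\lambda_k\neq0$, the map $a$ is injective and $b$ is surjective. Reducing by $G^k$, we therefore get
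\begin{equation}\label{eq:away}
\rho_k:\cM(\bv)|_{\lambda_k\neq0}\xrightarrow{\ \sim\ }\cM(\bv')|_{\lambda_k\neq0}.
\end{equation}

For a smooth variety $Y$, let $\cD(Y)$ be the ring of differential operators on half-densities. A group acting on $Y$ has a canonical quantum comoment map, the Lie derivative. For a linear action this is the symmetrically ordered one. Since $\GL(V_k)$ is unimodular, its invariants in $D$ descend to $\cD(Y^{\inj})$ and to $\cD(Y^{\sur})$. Finally, $c$ identifies $\cD(Y^{\inj}(\bv))$ with $\cD(Y^{\sur}(\bv'))$, compatibly with the quantum comoment maps.

\subsection{The definition of $S_k$.}
We begin with the case of one vertex.

\begin{proposition}\label{prop:rank1}
Let $k\in J$ and $\bv=r\alpha_k$, so that $\dim T_k=2r$. Then $c$ induces a graded Poisson involution $S_k$ of $\cM$ and a filtered involution $\hat S_k$ of $\cA$. Moreover, $\gr\hat S_k=S_k^*$, and $\hat S_k$ commutes with $\tau$.
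\end{proposition}
\begin{proof}
Condition $(\Sigma_0)$ holds, and $\rT^*Y^{\inj}$ and $\rT^*Y^{\sur}$ are the stable and costable loci. By Proposition \ref{prop:normal}, both have ring of functions $\C[\cM]$. So $\rho_k$ extends to a Poisson automorphism $S_k$.

By the first fundamental theorem for $\SL(V_k)$, the algebra $\C[\cM]$ is generated by the $\lambda_l$, the $z_l^{\pm1}$ with $l\ne k$, the entries of $(ab)_0$, and the $p_X,q_X$. We claim that $S_k^*$ acts by
\begin{equation}\label{eq:gens}
\begin{gathered}
\lambda\mapsto s_k\lambda,\qquad z_l\mapsto z_l,\qquad (ab)_0\mapsto(ab)_0,\\
q_{X^c}\mapsto\varepsilon(X)Zp_X,\qquad p_X\mapsto\varepsilon(X)Z^{-1}q_{X^c}.
\end{gathered}
\end{equation}
Only the last formula needs proof. For $\lambda_k\neq0$ we have $\im a'=\im(ab-\lambda_k)=\ker b$. So $p'_X=\kappa\,\varepsilon(X)Z^{-1}q_{X^c}$ for a scalar $\kappa$ independent of $X$. The Cauchy-Binet formula gives $\sum_Xp_Xq_X=\det(ba)=\lambda_k^r$. Since $\varepsilon(X)\varepsilon(X^c)=(-1)^r$, we obtain
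\[
(-\lambda_k)^r=\sum_Xp'_Xq'_X=\kappa(-1)^r\lambda_k^r .
\]
Thus $\kappa=1$. By \eqref{eq:gens}, $S_k$ is a graded involution.

Next consider the restriction map $\cA\to\cD(Y^{\inj})$, and filter both sides by the order in $b$ and $\lambda$. For these filtrations, the composite
\[
\C[\cM]\twoheadrightarrow\gr\cA\to\gr\cD(Y^{\inj})\hookrightarrow\C[\rT^*Y^{\inj}]
\]
is the restriction of functions, which is bijective. So $\cA\simeq\cD(Y^{\inj})$. In the same way $\cA\simeq\cD(Y^{\sur})$. Define $\hat S_k$ as the composite
\[
\cA\simeq\cD(Y^{\sur})\xrightarrow{\ c^*\ }\cD(Y^{\inj})\simeq\cA .
\]

Lift the generators above to $\cA$ by symmetric ordering. We claim that $\hat S_k$ also acts by \eqref{eq:gens}. The elements $\lambda_l$ and $(ab)_0$ are quantum comoment maps, and $z_l,q_X$ are functions on $Y^{\sur}$, so the first four formulas hold.

The element $p_X$ has order $r$ on $Y^{\sur}$. By the classical formula, $\hat S_k(p_X)-\varepsilon(X)Z^{-1}q_{X^c}$ has order less than $r$ on $Y^{\inj}$. It is also homogeneous of degree one in $z_k$. But in a $\GL(V_k)$-invariant of degree one in $z_k$, the degree in $b$ exceeds the degree in $a$ by $r$, so its order is at least $r$. Hence the difference is zero.

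The symbols of these generators generate $\gr\cA$, and $\tau$ multiplies a generator of degree $m$ by $(\sqrt{-1})^m$. The remaining assertions follow from \eqref{eq:gens}.
\end{proof}

Now let $\bv$ be arbitrary and $K\subseteq J$. Let $\bv^K$ agree with $\bv$ on $K$ and vanish elsewhere. Define $\bw^K$ by adding to $W_k$, for $k\in K$, one copy of $V_l$ for each edge of $\mathrm DQ$ from a vertex $l\notin K$ to $k$. This changes neither $T_k$ nor $\nu_k$ for $k\in K$. We have
\[
\tM(\bv,\bw)=\tM(\bv^K,\bw^K)\times\rT^*R^K,
\]
where $R^K$ collects the summands of $R$ not meeting $K$. The group $G^K=\prod_{l\notin K}\GL(V_l)$ acts on the first factor through the framing and through $z$. Taking invariants of a reductive group is exact, so reduction in stages gives
\begin{equation}\label{eq:stages}
\begin{aligned}
\cM(\bv,\bw)&=\text{the reduction of }\cM(\bv^K,\bw^K)\times\rT^*R^K\text{ by }G^K,\\
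\cA(\bv,\bw)&=\text{the reduction of }\cA(\bv^K,\bw^K)\otimes\cD(R^K)\text{ by }G^K .
\end{aligned}
\end{equation}

Take $K=\{k\}$. The involutions of Proposition \ref{prop:rank1} commute with $G^k$ and fix its classical and quantum comoment maps, because $c$ is $G^k$-equivariant. So $S_k\times\mathrm{id}$ and $\hat S_k\otimes\mathrm{id}$ descend to $\cM(\bv,\bw)$ and $\cA(\bv,\bw)$. \emph{This defines $S_k$ and $\hat S_k$ for every $k\in J$.}

They are involutions, and they are compatible with $\C[\cM]\to\gr\cA$. The map $\hat S_k$ commutes with $\tau$. The map $S_k$ is graded and Poisson, extends \eqref{eq:away}, and satisfies $S_kt=s_k(t)S_k$ for $t\in H$. Both are compatible with \eqref{eq:stages} for any $K$ containing $k$.

\subsection{The Coxeter relations.}

\begin{theorem}[$=$Theorem \ref{thm:A}(1)]\label{thm:action}
For any $Q,\bv,\bw$, both families $\{S_k\}_{k\in J}$ and $\{\hat S_k\}_{k\in J}$ satisfy the relations \eqref{eq:cox}.
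\end{theorem}
\begin{proof}
Let $K=\{k,l\}\subseteq J$ with $k\ne l$ and $\bA_{kl}\le1$, and put $m=2+\bA_{kl}$. By \eqref{eq:stages}, we may replace $(\bv,\bw)$ by $(\bv^K,\bw^K)$. Then $(\Sigma_0)$ holds by Lemma \ref{lm:sigma}(3), so $\C[\cM]=\gr\cA$ is a domain. By Lemma \ref{lm:rigid} applied to $(\hat S_k\hat S_l)^m$, it suffices to show that $\varphi=(S_kS_l)^m$ is the identity.

Suppose $\bA_{kl}=0$. Then $\rho_k$ neither uses nor changes $z_l$, $\lambda_l$ and the maps at $l$, and conversely. The two maps change the remaining coordinates of $\lambda$ by adding multiples of $\lambda_k$ and $\lambda_l$. So they commute where $\lambda_k\lambda_l\neq0$, and hence everywhere.

Suppose $\bA_{kl}=1$. The automorphism $\varphi$ is graded and commutes with $H$. By Theorem \ref{thm:lm}, it maps a general point into its own $H$-orbit. So if $f,g\in\C[\cM]$ are non-zero and have the same $H$-weight, then $\varphi$ fixes $f/g$. The graded pieces of a weight space are finite-dimensional, so each non-zero weight space contains an eigenvector of $\varphi$. It follows that $\varphi$ acts on each weight space by a scalar. These scalars are multiplicative. Therefore $\varphi$ is the action of an element $t\in H$, which is unique because $H$ acts freely on $\cM^{\st}$.

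For $u\notin K$ we have $v_u=0$, so $z_u$ is a function on $\cM$. It is fixed by $S_k$ and $S_l$, whence $t_u=1$. Since $S_k$ and $S_l$ are involutions,
\[
S_k\varphi S_k=\varphi^{-1}=S_l\varphi S_l,\qquad\text{that is,}\qquad s_k(t)=t^{-1}=s_l(t).
\]
By \eqref{eq:actions}, the $k$th coordinate of the first equality reads $t_k^{-1}t_l=t_k^{-1}$. So $t_l=1$, and symmetrically $t_k=1$.
\end{proof}

\section{Changing the dimension vector}\label{sec:change}

\subsection{}
In this section $\bv$ is admissible. We first show that no element outside $\W_J$ lifts to the affine varieties. We then lift every element to the stable loci.

For a real root $\beta$, we call $\lambda\in\beta^\perp$ \emph{very general} if the only $\gamma\in\Z^I$ with $\lambda\cdot\gamma=0$ are the multiples of $\beta$. If $\lambda\in\alpha_k^\perp$ is very general and $\nu_k\ge0$, then $(\Sigma_\lambda)$ holds, since $s\nu_k+2s^2\ge2$ for $s\ge1$. By Lemma \ref{lm:sigma}(1),
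\begin{equation}\label{eq:wall}
\text{for such $\lambda$ and $\nu$, the fiber $\mu^{-1}(\lambda)$ is irreducible and its general point is simple.}
\end{equation}

\subsection{The obstruction.}\label{sub:obstruction}

\begin{lemma}\label{lm:fiber}
Let $\beta$ be a positive real root and let $\lambda\in\beta^\perp$ be very general. The fiber of $\cM(\bv)$ over $\lambda$ is irreducible if and only if $\nu\cdot\beta\ge0$.
\end{lemma}
\begin{proof}
If $\beta$ is not simple, choose $l\in I^{\re}$ with $0<s_l\beta<\beta$. Then $\lambda_l\neq0$. By \eqref{eq:away}, we may replace $(\bv,\beta,\lambda)$ by $(s_l*\bv,s_l\beta,s_l\lambda)$, which preserves $\nu\cdot\beta$. So we may assume $\beta=\alpha_k$. If $\nu_k\ge0$, the fiber is irreducible by \eqref{eq:wall}.

Let $\nu_k<0$. By \eqref{eq:wall} applied to $\bv'=s_k*\bv$, there is a simple point of dimension $\bv'$ over $\lambda=s_k\lambda$. For this point $a'$ is injective and $b'$ is surjective. Castling in the two directions gives points $x_1,x_2\in\mu^{-1}(\lambda)$ of dimension $\bv$, such that $a$ is injective for $x_1$ and $b$ is surjective for $x_2$. As $\lambda$ is very general, a subrepresentation or quotient not involving $\infty$ is concentrated at $k$. So $x_1$ is stable and $x_2$ is costable.

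No point over $\lambda$ is both stable and costable. For such a point, $a$ would be injective, $b$ surjective and $ba=0$, which forces $\nu_k=\dim T_k-2v_k\ge0$. Thus the fiber has two disjoint non-empty open subsets.
\end{proof}

\begin{theorem}[$=$Theorem \ref{thm:A}(2)]\label{thm:sharp}
If there is a homeomorphism $\cM(\bv)\to\cM(\sigma*\bv)$ covering $\sigma$, then $\sigma\in\W_J$. Conversely, each $\sigma\in\W_J$ fixes $\bv$ and is covered by an automorphism of $\cM(\bv)$.
\end{theorem}
\begin{proof}
Let $\beta$ be a positive real root with $\sigma\beta<0$, and let $\lambda\in\beta^\perp$ be very general. The fiber of $\cM(\bv)$ over $\lambda$ is irreducible if and only if $\nu\cdot\beta\ge0$. The fiber of $\cM(\sigma*\bv)$ over $\sigma\lambda$ is irreducible if and only if $\sigma\nu\cdot(-\sigma\beta)=-\nu\cdot\beta\ge0$. The two fibers are homeomorphic, so $\nu\cdot\beta=0$. By Lemma \ref{lm:inv}, $\sigma\in\W_J$. The converse is Theorem \ref{thm:action}.
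\end{proof}

\begin{example*}
Take $Q=\mathrm A_2$, $\bw=(2,0)$ and $\bv=(1,1)$. Then $\nu=(1,-1)$, $J=\emptyset$ and $\cM=\C^6$. The element $s_1s_2s_1$ fixes $\bv$ and exchanges $\lambda_1$ with $-\lambda_2$. No automorphism covers it, because $\lambda_1$ is an irreducible quadratic form and $\lambda_2$ is a product of two linear forms.
\end{example*}

\subsection{The stable loci.}
We recall the standard microlocal form of quantum reduction, cf.\ \cite{Lo,BL}. Homogenize $D$ with a parameter $\hbar$ of degree two to get $D_\hbar$. Its $\hbar$-adic microlocalization is a sheaf on $\tM$. Reduction over the stable locus gives a $\C^*\times H$-equivariant sheaf of algebras $\cO_\hbar$ on $\cM^{\st}$. This sheaf is flat and complete over $\C[[\hbar]]$, and $\cO_\hbar/\hbar=\cO$.

Let $\cA^{\st}$ be the span of the $\C^*\times H$-weight vectors in $\Gamma(\cO_\hbar)$, modulo $\hbar-1$. There is a natural map $\cA\to\cA^{\st}$. Under $(\Sigma_0)$ it is an isomorphism. Indeed, its homogenization is bijective modulo $\hbar$ by Proposition \ref{prop:normal}, and the degrees are non-negative.

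By a \emph{small isomorphism} we mean an isomorphism between open subsets whose complements have codimension at least two. Small isomorphisms can be composed and inverted.

\begin{lemma}\label{lm:small}
Let $k\in I^{\re}$, $\nu_k\le0$ and $\bv'=s_k*\bv$. Then $\rho_k$ induces a symplectic small isomorphism $\cM^{\st}(\bv)\dashrightarrow\cM^{\st}(\bv')$. It lifts to the sheaves $\cO_\hbar$ and induces an isomorphism $\cA^{\st}(\bv)\simeq\cA^{\st}(\bv')$.
\end{lemma}
\begin{proof}
Let $\Lambda^\circ\subseteq\Lambda$ be the open set where every $B$-invariant graded subspace of $\ker j$ is concentrated at $k$. Then $\Lambda^{\st}=\Lambda^\circ\cap\{a\text{ injective}\}$.

Consider subspaces $U_l\subseteq\ker j_l$, $l\neq k$, which are invariant under the edges not meeting $k$. Let $T_k(U)=\bigoplus_{\mathrm h(h)=k}U_{\mathrm t(h)}\subseteq T_k$. They extend to a $B$-invariant subspace of $\ker j$ if and only if $ab$ preserves $T_k(U)$, in which case one can take $U_k=b\,T_k(U)$. This condition is unchanged when $ab$ is replaced by $ab-\lambda_k$. So $\rho_k$ preserves the condition defining $\Lambda^\circ$, and it identifies $\cM^{\st}(\bv)$ with $\Lambda'/G_{\bv'}$, where
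\[
\Lambda'=\Lambda^\circ(\bv')\cap\{b'\text{ surjective}\}.
\]
In particular $G_{\bv'}$ acts freely on $\Lambda'$, and $\Lambda'$ is smooth over $\C^I$.

We claim that $\Lambda'\cap\Lambda^{\st}(\bv')$ has a complement of codimension at least two in each of $\Lambda'$ and $\Lambda^{\st}(\bv')$. The two sets coincide where $\lambda_k\neq0$. So a divisor in either complement would be a component of $\{\lambda_k=0\}$. By smoothness over $\C^I$, it would contain a non-empty open subset of the fiber over a very general $\lambda\in\alpha_k^\perp$. Since $\nu_k(\bv')=-\nu_k\ge0$, it would contain a simple point by \eqref{eq:wall}. But simple points lie in both sets. This proves the claim and gives the small isomorphism.

By reduction in stages, the sheaves $\cO_\hbar$ on the common open subset are the reductions by $G^k$ of the microlocalizations of $\cD(Y^{\inj}(\bv))$ and $\cD(Y^{\sur}(\bv'))$. So $c$ identifies them. On $Y^{\inj}$ and $Y^{\sur}$, rescaling $a$ or $b'$ is the action of an element of $H$. Hence the two actions of $\C^*\times H$ correspond under an automorphism of this group, and weight vectors go to weight vectors.

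Finally, the local cohomology of $\cO$ along a closed subset of codimension at least two vanishes in degrees $0$ and $1$. The same then holds for each $\cO_\hbar/\hbar^m$. So removing such a subset does not change $\Gamma(\cO_\hbar)$.
\end{proof}

\begin{theorem}[$=$Theorem \ref{thm:B}]\label{thm:stable}
For all $\bu\in\W*\bv$ and $\sigma\in\W$ there are symplectic small isomorphisms $\Phi_\sigma:\cM^{\st}(\bu)\dashrightarrow\cM^{\st}(\sigma*\bu)$ with the following properties.
\begin{enumerate}
\item $\Phi_\sigma$ lifts the reflection isomorphism, and $\Phi_\sigma t=\sigma(t)\Phi_\sigma$ for $t\in H$.
\item $\Phi_\sigma$ lifts to the sheaves $\cO_\hbar$ and induces $\hat\Phi_\sigma:\cA^{\st}(\bu)\simeq\cA^{\st}(\sigma*\bu)$.
\item $\Phi_\sigma\Phi_{\sigma'}=\Phi_{\sigma\sigma'}$ and $\hat\Phi_\sigma\hat\Phi_{\sigma'}=\hat\Phi_{\sigma\sigma'}$.
\end{enumerate}
A small isomorphism satisfying (1) is unique up to the action of an element of $H$.
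\end{theorem}
\begin{proof}
\emph{Step 1.} If $\nu_k(\bu)<0$, then $0\le s_k*\bu<\bu$. So finitely many such reflections take $\bu$ to a vector $\bv^+$ which is \emph{dominant}, meaning that $\nu_k(\bv^+)\ge0$ for all $k\in I^{\re}$. Put $J^+=J(\bv^+)$.

Suppose that $\sigma*\bv^+$ is dominant too. For a positive real root $\beta$ with $\sigma\beta<0$, the number $\nu(\bv^+)\cdot\beta=\nu(\sigma*\bv^+)\cdot\sigma\beta$ is both non-negative and non-positive. So $\sigma\in\W_{J^+}$ by Lemma \ref{lm:inv}. Thus $\bv^+$ is the only dominant vector in the orbit, and its stabilizer is $\W_{J^+}$.

For each $\bu$, fix one descending sequence of reflections, with product $\sigma_\bu$. Let $\Psi_\bu:\cM^{\st}(\bu)\dashrightarrow\cM^{\st}(\bv^+)$ be the corresponding composite of the maps of Lemma \ref{lm:small}.

\emph{Step 2.} For $k\in J^+$, Lemma \ref{lm:small} gives a small automorphism of $\cM^{\st}(\bv^+)$, which agrees with $S_k$ where $\lambda_k\ne0$. By Theorem \ref{thm:action}, these define an action $\sigma\mapsto S_\sigma$ of $\W_{J^+}$.

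We check a relation $(s_ks_l)^m=1$, allowing $k=l$, for the lifts to $\cO_\hbar$. Let $f$ be a product of linear forms $\lambda\cdot\gamma$ such that $\{f\neq0\}$ consists of generic points, avoids $\lambda_k\lambda_l=0$, and is preserved by the finite group $\langle s_k,s_l\rangle$. It defines a dense affine open subset of $\cM^{\st}(\bv^+)$. The sections of $\cO_\hbar$ over this subset are topologically generated by $f^{-1}$ and the image of $D_\hbar^{G_{\bv^+}}$, since this is true modulo $\hbar$. On that image the lifts act by the homogenizations of $\hat S_k$ and $\hat S_l$, because both constructions are induced by $c$. So the relation holds there by Theorem \ref{thm:action}. Restriction of sections to a dense open subset is injective, so it holds on $\cA^{\st}(\bv^+)$.

\emph{Step 3.} The element $\sigma_{\sigma*\bu}\,\sigma\,\sigma_\bu^{-1}$ fixes $\bv^+$, so it lies in $\W_{J^+}$. Define
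\[
\Phi_\sigma=\Psi_{\sigma*\bu}^{-1}\circ S_{\sigma_{\sigma*\bu}\sigma\sigma_\bu^{-1}}\circ\Psi_\bu ,
\]
and define $\hat\Phi_\sigma$ by the same formula. Properties (2) and (3) are now clear. Property (1) holds because $\Phi_\sigma$ is a composite of maps $\rho_k^{\pm1}$ along a word for $\sigma$.

\emph{Step 4.} Two small isomorphisms satisfying (1) differ by an $H$-invariant map to $H$ defined outside codimension two. This map is given by units of the domain $\C[\cM^{\st}]^H$. As $\cM^{\st}/H$ is projective over $\operatorname{Spec}\C[\cM]^H$, this domain is a finite $\C[\cM]^H$-module. Hence it is non-negatively graded with degree zero part $\C$, and its units are constant.
\end{proof}

\begin{corollary}\label{cor:ade}
Let $Q$ be of ADE type and let $\bv$ be admissible. Then $\C[\cM^{\st}(\bv)]\simeq\C[\cM(\bv^+)]$ and $\cA^{\st}(\bv)\simeq\cA(\bv^+)$. In particular, the affinization of $\cM^{\st}(\bv)$ is a variety with terminal symplectic singularities.
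\end{corollary}
\begin{proof}
The vector $\bv^+$ satisfies $(\Sigma_0)$ by Lemma \ref{lm:sigma}(3). Apply Theorem \ref{thm:stable} and Proposition \ref{prop:normal}.
\end{proof}

\section{The comparison with the Gelfand-Graev action: a case study}\label{sec:flags}

\subsection{}
We now take $Q=\mathrm A_n$, $\bw=(N,0,\dots,0)$ and $N>v_1>\dots>v_n>0$. We identify $\cA^{\st}$ with a ring of differential operators and prove Theorem \ref{thm:C}.

\subsection{Flags with volume forms.}
Put $V_0=W_1$, $v_0=N$ and $v_{n+1}=0$. Let $P\subset\SL_N$ be the standard parabolic subgroup stabilizing a flag of subspaces of dimensions $v_k$. Its blocks have sizes $v_k-v_{k+1}$, $0\le k\le n$. We have $(s_k*\bv)_k=v_{k-1}+v_{k+1}-v_k$, so $\W$ acts by permuting the blocks.

By the moment map equations and induction on $k$, the kernels of the composites $V_k\to V_0$ form a $B$-invariant subspace of $\ker j$. So a point of $\Lambda$ is stable if and only if all the maps $V_k\to V_{k-1}$ are injective. Hence, as in \cite{DKS,GS},
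\[
\cM^{\st}=\rT^*Y,\qquad Y=\{\text{flags with a volume form on each }V_k\}=\SL_N/[P,P].
\]
In particular, $\bv$ is admissible.

The sheaf $\cO_\hbar$ is the microlocalization of the half-density operators on $Y$. Our grading action differs from the dilation of the cotangent fibers with weight two by a cocharacter of $H$. So the weight vectors in $\Gamma(\cO_\hbar)$ span the Rees algebra of $\cD(Y)$, and $\cA^{\st}=\cD(Y)$. The invariant volume form of $Y$ identifies $\cD(Y)$ with the usual ring of differential operators.

\subsection{The proof of Theorem \ref{thm:C}.}
For $\bv=(n,\dots,1)$ and $N=n+1$, we have $Y=\SL_N/U$, $J=I$ and $\cA=\cA^{\st}$. Let $P_k$ be the stabilizer of the flag with $V_k$ omitted. Then $Y$ is the complement of the zero section in a symplectic vector bundle of rank two over $\SL_N/[P_k,P_k]$.

The Gelfand-Graev automorphism $\mathsf F_k$ of $\cD(Y)$ is the Fourier transform along the fibers of this bundle, \cite{BBP}. We use three of its properties. It commutes with $\SL_N$, it satisfies $\mathsf F_kt=s_k(t)\mathsf F_k$ for $t\in H$, and it fixes the functions pulled back from the base.

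\begin{theorem}[$=$Theorem \ref{thm:C}]\label{thm:flags}
\begin{enumerate}
\item The maps $\hat\Phi_\sigma:\cD(\SL_N/[P,P])\to\cD(\SL_N/[\sigma P,\sigma P])$ are $\SL_N$-equivariant algebra isomorphisms, and $\hat\Phi_\sigma\hat\Phi_{\sigma'}=\hat\Phi_{\sigma\sigma'}$.
\item For $\bv=(n,\dots,1)$ and $N=n+1$, there is $t\in H$ such that $\hat S_k=t\,\mathsf F_k\,t^{-1}$ for all $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Theorem \ref{thm:stable}, since each castling map commutes with $\SL(W_1)$.

For (2), put $\varphi=\hat S_k\mathsf F_k^{-1}$. It commutes with $\SL_N\times H$. The center of $\cD(Y)$ is $\C$, so $\varphi$ fixes the image of $\mathfrak{sl}_N$ and shifts each $\lambda_l$ by a constant.

Each non-zero $H$-weight space of $\C[Y]$ is an irreducible $\SL_N$-module. Let $f$ be its highest weight vector. It is invertible on the open Bruhat cell, which is isomorphic to $U\times H$. On this cell, $\varphi(f)f^{-1}$ is a $U$-invariant operator of weight zero both for $H$ and for the maximal torus of $\SL_N$. Such an operator is a polynomial in $\lambda$. The same argument applies to $\varphi^{-1}$, so this polynomial is invertible, hence constant.

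Thus $\varphi$ acts by a scalar on each weight space of $\C[Y]$, and it agrees on $\C[Y]$ with some $t^{(k)}\in H$. For every operator in $\cD(Y)$, its product with a suitable non-zero function lies in the subalgebra generated by $\C[Y]$ and $\mathfrak{sl}_N$. Since $\cD(Y)$ is a domain, $\varphi=t^{(k)}$.

For $l\neq k$, the Pl\"ucker coordinates of $V_l\subseteq W_1$ are fixed by $\mathsf F_k$. They are also fixed by $\gr\hat S_k=S_k^*$, because the composite $V_{k+1}\to V_k\to V_{k-1}$ is, up to sign, an off-diagonal block of $ab$. So $t^{(k)}$ lies in the $k$th factor of $H$.

By \eqref{eq:actions}, $t\,s_k(t)^{-1}$ lies in the same factor, with coordinate $\prod_lt_l^{\bC_{kl}}$. As $\det\bC\neq0$, we can choose $t$ such that $t\,s_k(t)^{-1}=t^{(k)}$ for all $k$. Then $t\,\mathsf F_k\,t^{-1}=t^{(k)}\mathsf F_k=\hat S_k$.
\end{proof}

\end{document}
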